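\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,theorem,a4wide}

\theoremstyle{change}
\theorembodyfont{\sl}
\newtheorem{thm}[subsection]{Theorem.}
\newtheorem{prop}[subsection]{Proposition.}
\newtheorem{lem}[subsection]{Lemma.}
\newtheorem{cor}[subsection]{Corollary.}
\newtheorem{conj}[subsection]{Conjecture.}
\theorembodyfont{\rmfamily}
\newtheorem{defi}[subsection]{Definition.}
\newtheorem{rem}[subsection]{Remark.}
\newenvironment{proof}{\trivlist\item[\hskip\labelsep{\bf Proof.}]}
{\hspace*{\fill}$\Box$\endtrivlist}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\Qbar}{{\overline{\QQ}}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\GSp}{{\rm GSp}}
\newcommand{\Res}{{\rm Res}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
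\newcommand{\Gal}{{\rm Gal}}
\newcommand{\ad}{{\rm ad}}
\newcommand{\der}{{\rm der}}
\newcommand{\pr}{{\rm pr}}
\newcommand{\df}{{\rm def}}
\newcommand{\hF}{h_{\rm Fal}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cG}{{\mathcal G}}

\begin{document}
\title{On the uniform Andr\'e-Pink-Zannier conjecture\\
for Hilbert modular varieties.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction.}
The conjecture of the title concerns the way in which a Hecke orbit meets
a subvariety of a Shimura variety. We begin by fixing the vocabulary, for
which \cite{Moonen} is a reference. Let $(G,X)$ be a connected Shimura
datum, and $\pi\colon X\to S=\Gamma\backslash X$ a connected Shimura
variety attached to it. We embed $S$ in a projective space by the method
of Baily and Borel. The degree of a closed subvariety is the sum of the
degrees of the closures of its irreducible components. The Hecke orbit of
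a point $\pi(\tau)$ is the set $\pi(G(\QQ)^+\tau)$.

\begin{defi}
A subvariety of $S$ is {\sl of Hodge type} if it is the image of $X_H$ for
some connected Shimura subdatum $(H,X_H)$. It is {\sl weakly special} if
it is the image of $X_1\times\{x_2\}$, where $X_H=X_1\times X_2$ is the
decomposition given by a splitting $H^\ad=H_1\times H_2$ over~$\QQ$. A
point is {\sl Hodge generic} if it lies on no subvariety of Hodge type
other than~$S$. For $V\subset S$ closed, $V^\circ$ denotes the set of
complex points of $V$ that lie on no weakly special subvariety of positive
dimension contained in~$V$.
\end{defi}

\begin{conj}[Andr\'e-Pink-Zannier, uniform form]\label{conj}
For every $\delta$ there is a number $B$, depending only on $S$
and~$\delta$, such that for every closed $V\subset S$ of degree at most
$\delta$ and every $x$ in $S(\CC)$, the Hecke orbit of $x$ has at most $B$
points in~$V^\circ$.
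\end{conj}

Without uniformity, the problem goes back to Andr\'e \cite[Ch.~X]{Andre},
Pink \cite{Pink} and Zannier. It is the analogue for Shimura varieties of
the Mordell-Lang conjecture, whose uniform version is a theorem of Gao, Ge
and K\"uhne~\cite{GGK}. The uniform form above is what the Zilber-Pink
conjecture for the powers of $S$ leads one to expect (see
Remark~\ref{remZP}).

Here is what is known. Edixhoven \cite[Thm.~2.2]{Edixhoven} proved
finiteness for curves in Hilbert modular surfaces and orbits of CM points.
With Yafaev he extended this to curves in all Shimura
varieties~\cite{EY}. The Andr\'e-Oort conjecture has since been proved
(\cite{Tsimerman}, \cite{PST}), and by Scanlon's automatic uniformity
\cite{Scanlon} it gives Conjecture~\ref{conj} for CM points~$x$. For
arbitrary $x$, finiteness was proved by Habegger and Pila \cite{HP1} for
powers of the modular curve and by Orr \cite{Orr1} for Siegel modular
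varieties. Richard and Yafaev \cite{RY} proved the full non-uniform
conjecture for Shimura varieties of abelian type. These proofs give bounds
that depend on $x$, through its height or its Galois representations. For
transcendental points in powers of the modular curve, Freitag and Scanlon
\cite{FS} obtained uniform bounds by differential algebra.

The difficult points $x$ are thus the algebraic ones without complex
multiplication. Their degree may be small and their height very large, and
no general lower bound, uniform in $x$, is known for the Galois orbits in
their Hecke orbits. The recent proofs of the Zilber-Pink conjecture for
curves in ${\mathcal A}_2$ (\cite{OpenAI}) and in $Y(1)^3$ (\cite{Papas})
overcome a difficulty of this kind by a height bound on the curve. In our
problem the relevant varieties are high powers of $V$, to which those
bounds do not apply.

We prove Conjecture~\ref{conj} for subvarieties of any dimension of any
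Hilbert modular variety, for the part of the Hecke orbit that is reached
by isogenies whose degree has at most $r$ distinct prime factors. The
primes may vary from point to point, and their exponents are arbitrary.
For a given Hilbert modular variety the bound depends only on $\delta$
and~$r$. For Siegel modular varieties we prove that a proper subvariety
meets $T_px$ for a bounded number of primes $p$, uniformly in the Hodge
generic point~$x$. Both results are unconditional. We do not prove
Conjecture~\ref{conj} itself; Remark~\ref{remlast} explains what is
missing. We have not tried to make the bounds effective.

The statements are in Section~\ref{secmain}. Section~\ref{secconf} turns
many isogenous points of $V^\circ$ into one point of a fixed subvariety of
a power of~$S$. The use of powers to obtain uniformity is as
in~\cite{Scanlon}. In Section~\ref{secheight} we show that a fixed number
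$k_0$ of these points already bound the height, by a power of the degrees
of the isogenies between them. Section~\ref{seccount} shows that all the
points together are defined over a field of very small degree. This is the
counting method of Pila and Zannier, in the form given to it by Habegger
and Pila \cite{HP2} and by Daw and Ren~\cite{DawRen}.
Section~\ref{secgalois} studies the lattices of the points inside a
product of Bruhat-Tits trees. We apply the estimate of Masser and
W\"ustholz just once, to two abelian varieties built out of all the
points, so that the exponent does not depend on how many points there are.
A local argument shows that in each tree the lattices stay close to a
segment.

Section~\ref{secproof} puts this together. We bound the height by means of
the $k_0$ points that are closest to each other. All the points then lie
in a box whose size is a fixed multiple of the diameter of this tightest
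cluster. If there are too many of them, the pigeonhole principle produces
a tighter cluster.

\section{The main results.}\label{secmain}
Let $F$ be a totally real number field of degree $g$, with ring of
integers $O$ and discriminant~$\Delta$. Let $\mathfrak c$ run through
representatives of the narrow class group of~$F$. We let $M$ be the
disjoint union of the fine moduli spaces of $\mathfrak c$-polarized
abelian varieties of dimension $g$ with multiplication by $O$ and with a
full level $3$ structure (see~\cite{Rapoport}). Its components are
connected Shimura varieties for $G=\Res_{F/\QQ}\GL_2$ and $X=\HH^g$.
Forgetting the polarization and the level gives a finite surjection onto
the Hilbert modular variety as defined in~\cite{Edixhoven}, and our
results pass through such maps.

We write $A_x$ for the abelian variety attached to $x$ in $M(\CC)$. An
{\sl isogeny from $x$ to $y$} is an $O$-linear isogeny $A_x\to A_y$, with
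no condition on polarizations or level structures. Let $\Sigma_r(x)$ be
the set of $y$ for which there is an isogeny from $x$ to $y$ whose degree
has at most $r$ distinct prime factors.

\begin{thm}\label{thmH}
For all $\delta$ and $r$ there is a number $B$ such that
$$
|V^\circ\cap\Sigma_r(x)|\leq B
$$
for every closed $V\subset M_\CC$ of degree at most $\delta$ and every $x$
in~$M(\CC)$. For points $x$ that are CM, or not defined over $\Qbar$, such
a bound holds with $\Sigma_r(x)$ replaced by the whole isogeny class.
\end{thm}

For surfaces, and $r=1$, this reads as follows.

\begin{cor}
Let $g=2$. An irreducible curve in $M_\CC$ that is not of Hodge type
contains at most $B$ points of $\bigcup_p\bigcup_{m\geq0}T_p^mx$, where
$p$ runs through all primes. Here $B$ depends only on $M$ and on the
degree of the curve, and not on~$x$.
\end{cor}

We refer to the above as the {\sl Hilbert case}. In the {\sl Siegel case},
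$M$ is the connected moduli space of principally polarized abelian
varieties of dimension $g$ with a symplectic level $3$ structure,
$G=\GSp_{2g}$, and $X$ is the Siegel upper half space. Isogenies from $x$
to $y$ are then required to respect the polarizations up to a multiple. If
$x$ is Hodge generic, then $\End(A_x)=\ZZ$ and this requirement is
automatic. For $y$ isogenous to such an $x$, let $n_x(y)$ be the degree of
a generator of $\Hom(A_x,A_y)$.

\begin{thm}\label{thmS}
In the Siegel case, there is for every $\delta$ a number $B$ with the
following property. Let $V\neq M_\CC$ be closed, of degree at most
$\delta$, and let $x$ be Hodge generic. Then a set of points $y$ of $V$
that are isogenous to $x$, and whose $n_x(y)$ are pairwise coprime, has at
most $B$ elements. In particular, $T_px$ meets $V$ for at most $B$
primes~$p$.
\end{thm}

Taking for $V$ the closure of the locus of jacobians, we get:

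\begin{cor}
For each $g\geq4$ there is a number $B(g)$ with the following property. If
$A$ is a Hodge generic principally polarized complex abelian variety of
dimension $g$, then there are at most $B(g)$ primes $p$ for which $A$ has
an isogeny of $p$-power degree to a jacobian not isomorphic to~$A$.
\end{cor}

\section{Configurations of isogenous points.}\label{secconf}
We treat the two cases together. Put $n=\dim M$. We fix a Baily-Borel
embedding $M\subset\PP^s$, given by one power of the Hodge bundle, and a
number field $K_0$ over which this embedding and all components of $M$ are
defined. We also fix~$\delta$. The letter $C$ denotes positive constants
that depend only on these data.

A complex abelian variety of dimension $g$ has at most $(2N)^C$ subgroups
of order at most $N$, and each of them accounts for boundedly many points
of~$M$. (In the Hilbert case this is because the squares have finite index
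in~$O^*$.) Hence at most $(2N)^C$ points are linked to a given one, in
either direction, by an isogeny of degree at most~$N$.

Let $\nu\colon M\to\PP^{D-1}$ be the Veronese embedding of
degree~$\delta$. A closed $V$ of degree at most $\delta$ is, as a set, the
inverse image under $\nu$ of a linear subspace. For $y=(y_1,\ldots,y_k)$
in $M(\CC)^k$, let $P(y)\subset\CC^D$ be the span of the lines $\nu(y_i)$.
We call its dimension the {\sl rank} of $y$, and we let $V(y)$ be the
inverse image of $P(y)$ in~$M_\CC$. The tuples of rank at most $\rho$ form
a closed subvariety $W_{k,\rho}$ of $M^k$, defined over~$K_0$.

\begin{defi}
A {\sl configuration} is a tuple $y=(y_1,\ldots,y_k)$ of mutually
isogenous points that all lie in~$V(y)^\circ$. In the Siegel case we also
require them to be Hodge generic. It is {\sl $R$-separated} if there is no
isogeny of degree at most $R$ from $y_i$ to $y_j$ for $i\neq j$. It is
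{\sl uniform} if any $D$ of its coordinates span~$P(y)$. We let $N(y)$ be
the least $N$ such that for all $i$ and $j$ there is an isogeny of degree
at most $N$ from $y_i$ to~$y_j$.
\end{defi}

A subtuple of a configuration is a configuration. Automorphisms of $\CC$
over $K_0$ permute the subvarieties of Hodge type and the weakly special
subvarieties, so they preserve all these notions.

\begin{lem}\label{extract}
For all $k>D$ and all $R$ there is a number $B$ with the following
property. Let $V$ have degree at most $\delta$, and let $Y\subset V^\circ$
consist of more than $B$ mutually isogenous points, Hodge generic in the
Siegel case. Then $Y$ contains a uniform $R$-separated configuration of
length~$k$.
\end{lem}
\begin{proof}
Every tuple $y$ from $Y$ is a configuration, because $V(y)\subset V$. By
the count above, $Y$ has an $R$-separated subset with at least $B/(2R)^C$
elements. If $B$ is large, Ramsey's theorem gives $k$ of these such that
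the rank of any $m\leq D+1$ of them is a number $f(m)$ depending only
on~$m$. Since $f(1)=1$ and $f(D+1)\leq D$, we have $f(m+1)=f(m)$ for some
$m\leq D$. Any $m$ of the $k$ points then span all of them.
\end{proof}

We describe subvarieties of Hodge type of $M^k$ by subdata $(H,X_H)$ of
$((G^\ad)^k,X^k)$, and write $\pr_i$ for the projections.

\begin{lem}\label{groups}
Let $(H,X_H)$ be a subdatum whose image in $M^k$ contains a
configuration~$y$.
\begin{enumerate}
\item If $H'$ is a connected semisimple normal $\QQ$-subgroup of $H$ with
$\pr_i(H')\neq1$, then the centralizer of $\pr_i(H')$ in $G^\ad$ is
trivial. In the Hilbert case, the morphism $H'_F\to\PGL_{2,F}$ that
corresponds to $\pr_i$ is surjective.
\item If $H^\ad=H_1\times H_2$ and no coordinate is constant on
$X_1\times\{x_2\}$, then $H_2=1$.
\end{enumerate}
\end{lem}
\begin{proof}
In the Hilbert case the image of $H'_F$ is a non-trivial connected
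semisimple subgroup of $\PGL_{2,F}$, hence the whole group. If $Z$ is the
centralizer, then $Z_F\to\PGL_{2,F}$ has central and therefore trivial
image, so $Z=1$. In the Siegel case $\pr_i(H)=G^\ad$, as $y_i$ is Hodge
generic. Since $G^\ad$ is simple, $\pr_i(H')=G^\ad$. This proves~(1).
For~(2), apply (1) to the subgroup of $H^\der$ that corresponds to~$H_1$.
It shows that every $\pr_i$ kills the subgroup that corresponds to~$H_2$.
\end{proof}

From now on we put $k_0:=g(D^2+n)+2$.

\begin{lem}\label{link}
Let $T\subset M_\CC^{k_0}$ be of Hodge type. There is a number $R(T)$ with
the following property. If a configuration $y$ of rank $\rho$ lies on an
irreducible closed $Z\subset T\cap W_{k_0,\rho}$ with
$\dim T-\dim Z\leq n$, then $y$ is not $R(T)$-separated.
\end{lem}
\begin{proof}
We may suppose that such $y$ and $Z$ exist. If two coordinates are
constant on $T$, their values depend only on $T$ and are isogenous, and we
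are done. So suppose that at least $k_0-1$ coordinates are not constant.

Let $T$ be the image of~$X_H$. Let $H^{(1)},\ldots,H^{(t)}$ be the
$\QQ$-simple factors of $H^\der$, and write
$X_H=X^{(1)}\times\cdots\times X^{(t)}$ accordingly. By
Lemma~\ref{groups}, for each non-constant coordinate $i$ there is exactly
one index $a(i)$ with $\pr_i(H^{(a(i))})\neq1$, and $\pr_i$ also kills the
centre of~$H$. The $i$th coordinate is thus a function on $X^{(a(i))}$
alone. Every index is of the form~$a(i)$.

We claim that $t\leq D^2+n$. Let $Z^*$ be the set of $z$ in $Z$ of rank
$\rho$ such that $V(z)$ contains $\pr_i(T)$ for no non-constant
coordinate~$i$. This set is open in~$Z$. It contains $y$, because
$\pr_i(T)$ is of Hodge type, has positive dimension, and passes
through~$y_i$. Consider the morphism $z\mapsto P(z)$ from $Z^*$ to a
Grassmannian, of dimension at most~$D^2$. The fibre through $z$ lies in
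$T\cap V(z)^{k_0}$. Its inverse image in $X_H$ therefore lies in a product
of proper closed analytic subsets of the~$X^{(a)}$. Hence
$\dim Z\leq D^2+\dim T-t$, which proves the claim.

By the choice of $k_0$, some index $a$ equals $a(i)$ for more than $g$
coordinates~$i$. In the Hilbert case, $H^{(a)}$ has dimension at most
$3g$, so it has at most $g$ geometrically simple factors. Each of our
coordinates gives a surjection $H^{(a)}_F\to\PGL_{2,F}$, which is
non-trivial on exactly one of these factors. Two coordinates $i\neq j$
select the same factor. The two surjections then have the same kernel, so
they differ by conjugation by an element $\gamma$ of
$\PGL_2(F)=G^\ad(\QQ)$. In the Siegel case any two of our coordinates
differ by such a conjugation, as all automorphisms of $G^\ad$ are inner.

It follows that $\pr_j=\gamma\,\pr_i\,\gamma^{-1}$ on $H$, and hence that
$\tau_j=\gamma\tau_i$ for all $\tau$ in~$X_H$. We lift $\gamma$ to
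$G(\QQ)$ and clear denominators. This gives an isogeny from $y_i$ to $y_j$
whose degree depends only on~$T$.
\end{proof}

For $Z\subset M_\CC^k$ closed and irreducible, let $\df(Z)$ be the
codimension of $Z$ in the smallest weakly special subvariety that contains
it. One calls $Z$ {\sl weakly optimal} in a closed $W\supset Z$ if every
strictly larger irreducible closed subset of $W$ has strictly
larger~$\df$. We need two finiteness theorems. The first is the
Andr\'e-Oort conjecture for $M^k$, proved in~\cite{Tsimerman}. The second
is \cite[Prop.~6.3]{DawRen}, made unconditional by~\cite{MPT}; see also
\cite[Thm.~8.2]{Gao}.

\begin{thm}\label{finite}
Let $W\subset M_\CC^k$ be closed.
\begin{enumerate}
\item $W$ contains only finitely many maximal subvarieties of Hodge type.
\item There are finitely many subdata $(H,X_H)$, with splittings
$H^\ad=H_1\times H_2$, such that the following holds. For every weakly
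optimal $Z$ in $W$, the smallest weakly special subvariety containing $Z$
is the image of some $X_1\times\{x_2\}$ for one of them.
\end{enumerate}
\end{thm}

\begin{prop}\label{rigid}
There is a number $R_0$ such that every $R_0$-separated configuration $y$
of length $k_0$, say of rank $\rho$, has the following properties.
\begin{enumerate}
\item The $y_i$ are not CM points.
\item There is no irreducible closed $Z\subset W_{k_0,\rho}$ through $y$
with $\df(Z)\leq n$ on which no coordinate is constant.
\end{enumerate}
\end{prop}
\begin{proof}
There are at most $D$ values of $\rho$, so we fix one. If the $y_i$ are CM
points, then $y$ lies on one of the finitely many subvarieties $T$ given
by Theorem~\ref{finite}(1) for $W_{k_0,\rho}$, and Lemma~\ref{link}
applies with $Z=T$.

If there is a $Z$ as in (2), choose a maximal one. It is weakly optimal
in~$W_{k_0,\rho}$. By Theorem~\ref{finite}(2) and Lemma~\ref{groups}(2),
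the smallest weakly special subvariety $T$ that contains it belongs to a
finite list of subvarieties of Hodge type. Again Lemma~\ref{link} applies.
We take for $R_0$ the largest of the numbers $R(T)$ that occur.
\end{proof}

\begin{rem}\label{remZP}
Every configuration lies on a subvariety of Hodge type of dimension~$n$.
The Zilber-Pink conjecture for the $W_{k_0,\rho}$ would therefore put all
configurations of length $k_0$ in the situation of Lemma~\ref{link}, with
$T$ in a finite list. By Lemma~\ref{extract} it thus implies
Conjecture~\ref{conj} for Hilbert modular varieties.
\end{rem}

\section{Heights.}\label{secheight}
Let $h$ be the absolute logarithmic Weil height and $\hF$ the stable
Faltings height. We use two facts from~\cite{Faltings} (see also
\cite{Pazuki} for the second). An isogeny of degree $N$ changes $\hF$ by
at most $\frac12\log N$. On $M(\Qbar)$, each of $1+h(x)$ and
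$\max(1,\hF(A_x))$ is at most $C$ times the other. In the Hilbert case one
reduces to principal polarizations by an isogeny of bounded degree.

Let $\cT_N\subset M\times M$ be the set of $(x,y)$ with an isogeny of
degree at most $N$ from $x$ to~$y$. It is a finite union of Hecke
correspondences, defined over $K_0$, and finite over each factor.

\begin{lem}\label{equations}
The closure of $\cT_N$ in $\PP^s\times\PP^s$ is the zero set of a family
of forms over $K_0$ whose number, degrees and heights are at
most~$(2N)^C$.
\end{lem}
\begin{proof}
Each component of $\cT_N$ is the image of a connected Shimura variety. On
the Baily-Borel compactification of that variety the two pullbacks of
${\mathcal O}(1)$ agree, by \cite[Thm.~7.1]{Edixhoven}. So the degree of
$\cT_N$ in the Segre embedding is at most $2^n\deg M$ times the largest
number of points in a fibre of the first projection. Consequently the
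closure of $\cT_N$ is the zero set of the space $E$ of forms of bidegree
$(e,e)$ that vanish on it, for some $e\leq(2N)^C$.

The variety $M$ has a Zariski dense set of algebraic points of bounded
height. The points of $\cT_N$ above them are Zariski dense, and by the two
facts above they have height at most $C\log(2N)$. Hence $E$ is the kernel
of a matrix with at most $(2N)^C$ rows and columns, whose rows are the
vectors of monomials at some of these points. Thus the Pl\"ucker vector of
$E$ has height at most~$(2N)^C$. The reduced echelon basis of $E$ is
defined over $K_0$, and its coefficients are, up to sign, ratios of
Pl\"ucker coordinates. It is the family that we want.
\end{proof}

\begin{prop}\label{height}
Let $y$ be an $R_0$-separated configuration of length~$k_0$. Then $y$ is
defined over $\Qbar$, and $\hF(A_{y_i})\leq(2N(y))^C$ for all~$i$.
\end{prop}
\begin{proof}
Let $N=N(y)$ and let $\rho$ be the rank of~$y$. We claim that $y$ is an
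isolated point of
$$
\{z\in W_{k_0,\rho}\;|\;(z_1,z_i)\in\cT_N\text{ for all $i$}\}.
$$
Suppose that $Z$ is an irreducible curve through $y$ in this set. Since
$\cT_N$ is finite over both factors, no coordinate is constant on~$Z$.
Moreover, $Z$ lies in the image of $X$ under a map
$\tau\mapsto(\gamma_i\tau)_i$ with the $\gamma_i$ in~$G(\QQ)^+$. This
image is of Hodge type and has dimension $n$, so $\df(Z)\leq n$. That
contradicts Proposition~\ref{rigid}.

By Lemma~\ref{equations}, $y$ is therefore an isolated solution of a
system of equations over $K_0$, in a fixed number of variables, whose
number, degrees and heights are at most~$(2N)^C$. So $y$ is algebraic, and
the arithmetic B\'ezout inequality \cite[Cor.~2.11]{KPS} bounds its height
by~$(2N)^C$.
\end{proof}

\section{An upper bound for Galois orbits.}\label{seccount}
Let $\check X$ be the compact dual of~$X$. We write $\pi$ for the
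uniformization of any component of a power of~$M$. The Ax-Schanuel theorem
of Mok, Pila and Tsimerman (\cite{MPT}; see \cite[Thm.~1.1]{Gao} for this
formulation) says the following. Let $U$ be an irreducible analytic subset
of the graph of $\pi$ in $X^k\times M^k$. Then the codimension of $U$ in
its Zariski closure is at least the dimension of the smallest weakly
special subvariety that contains its image in~$M^k$.

\begin{cor}\label{AS}
Let $\tau\colon(0,1)\to X^k$ be real analytic and not constant. Let $E$ be
the Zariski closure of its image in $\check X^k$, and $Z$ that of its
image in~$M_\CC^k$. Then $Z$ is irreducible and $\df(Z)\leq\dim E-1$.
\end{cor}
\begin{proof}
Irreducibility follows from analyticity. Apply the theorem to an
irreducible component $U$, containing the arc, of the intersection of
$E\times Z$ with the graph of~$\pi$. One has $\dim U\geq1$, and the image
of $U$ is Zariski dense in~$Z$.
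\end{proof}

Below, ``definable'' refers to the structure $\RR_{\rm an,exp}$, and
heights of rational numbers are multiplicative. The next result is
\cite[Cor.~7.2]{HP2}.

\begin{thm}[Habegger-Pila]\label{HP}
Let ${\mathcal D}\subset\RR^a\times\RR^b$ be definable and
$\varepsilon>0$. There is a number $c$ with the following property. Let
$H\geq1$, and let $\Xi$ be a set of points $(u,v)$ of $\mathcal D$ with
$u$ rational of height at most~$H$. Suppose that more than
$cH^\varepsilon$ values of $v$ occur in~$\Xi$. Then there is a continuous
path $(u(t),v(t))$, $0\leq t\leq1$, in $\mathcal D$, real analytic on
$(0,1)$, such that $u$ is semi-algebraic, $v$ is not constant, and $v(0)$
is one of these values.
\end{thm}

\begin{prop}\label{degree}
For $k\geq k_0+D$ and $\varepsilon>0$ there is a number $c(k,\varepsilon)$
such that every uniform $R_0$-separated configuration $y$ of length $k$
satisfies
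$$
[K_0(y):\QQ]\leq c(k,\varepsilon)\,N(y)^\varepsilon.
$$
\end{prop}
\begin{proof}
By Proposition~\ref{height}, $y$ is algebraic. Let $N=N(y)$, and let
$\rho$ be the rank of~$y$. There are finitely many possibilities for
$\rho$ and for the component of $M^k$ that contains $y$, so we may fix
both.

We first represent isogenies by matrices of small height. Each component
of $M$ is the quotient of $X$ by an arithmetic subgroup of $G(\QQ)^+$,
which in the Hilbert case we take to contain the central units. Choose a
Siegel set ${\mathfrak S}\subset G(\RR)$, whose maximal compact subgroup
fixes a point $\tau_0$ of $X$, and a finite set $\Phi\subset G(\QQ)$, such
that $\Omega=\Phi{\mathfrak S}$ is a fundamental set for each of these
groups. Put ${\mathcal F}=(\Omega\cap G(\RR)^+)\tau_0$. The restriction of
$\pi$ to $\mathcal F$ is definable, by~\cite{KUY}. Orr's theorem
\cite[Thm.~1.1]{Orr2} says that an element $\gamma$ of
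$G(\QQ)\cap{\mathfrak S}{\mathfrak S}^{-1}$, seen in $\GL_{2g}(\QQ)$ and
with denominators at most $q$, has height at most
$\max(C|\det\gamma|q^{2g},q)$.

Let $y'$ be a conjugate of $y$ over~$K_0$. Write $y'_1=\pi(\tau_1)$ with
$\tau_1=\omega\tau_0$ and $\omega$ in $\Omega\cap G(\RR)^+$. An isogeny of
degree at most $N$ from $y'_1$ to $y'_i$ gives an element $\gamma_i$ of
$G(\QQ)^+$ with $\pi(\gamma_i\tau_1)=y'_i$. It has bounded denominators,
and determinant at most~$CN$. After multiplying it on the left by an
element of the relevant arithmetic group, we have
$\gamma_i\omega\in\Omega$. Then $\tau_i:=\gamma_i\tau_1$ is in
$\mathcal F$, and by Orr's theorem $\gamma_i$ has height at most~$CN$. In
this way each conjugate gives a point of the definable set
$$
{\mathcal D}=\{(\gamma,\tau)\in(G(\RR)^+)^k\times{\mathcal F}^k\;|\;
\tau_i=\gamma_i\tau_1\text{ for all $i$, and }\pi(\tau)\in W_{k,\rho}\},
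$$
and distinct conjugates give distinct~$\tau$.

If there are more than $c\,(CN)^\varepsilon$ conjugates, Theorem~\ref{HP}
gives a path $(\gamma(t),\tau(t))$ in $\mathcal D$ such that
$y':=\pi(\tau(0))$ is a conjugate of~$y$. We show that this is impossible.
Let $I$ be the set of $i$ for which $\tau_i(t)$ is not constant. It is not
empty.

Suppose that $I$ has a subset $J$ with $k_0$ elements. The Zariski closure
of the path $\gamma$ in $G(\CC)^k$ has dimension at most one. Hence that
of the arc $(\tau_i(t))_{i\in J}$ in $\check X^{k_0}$ has dimension at
most~$n+1$. By Corollary~\ref{AS}, the Zariski closure
$Z\subset W_{k_0,\rho}$ of the image of this arc has $\df(Z)\leq n$. No
coordinate is constant on $Z$, and $Z$ contains $(y'_i)_{i\in J}$. This
subtuple has rank $\rho$, because $y'$ is uniform and $k_0\geq D$. That
contradicts Proposition~\ref{rigid}.

Suppose now that $|I|<k_0$. Then at least $D$ coordinates are constant,
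and they span~$P(y')$. As the rank is at most $\rho$ along the path, all
the $\pi(\tau_i(t))$ lie in~$V(y')$. Take $i$ in $I$ and $j$ not in~$I$.
The arc $\tau_i(t)=\gamma_i(t)\gamma_j(t)^{-1}\tau_j(0)$ is
semi-algebraic, so its Zariski closure in $\check X$ is a curve. By
Corollary~\ref{AS}, the Zariski closure of its image in $M_\CC$ is weakly
special. This subvariety has positive dimension, contains $y'_i$, and lies
in~$V(y')$. That contradicts $y'_i\in V(y')^\circ$.
\end{proof}

\section{Galois action on lattices.}\label{secgalois}
We use the endomorphism estimate of \cite{MW}, with its polynomial
dependence on the degree of the field (see also \cite[Thm.~6.6]{DawOrr}).

\begin{thm}[Masser-W\"ustholz]\label{MW}
Let $A$ be a polarized abelian variety over a number field of degree~$d$.
The discriminant of the Rosati trace form on $\End(A_\Qbar)$ is at most
$c\max(d,\hF(A))^\kappa$, where $c$ and $\kappa$ depend only on the
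dimension of $A$ and the degree of the polarization.
\end{thm}

\begin{cor}\label{isogeny}
Let $x'$ and $x''$ be isogenous points of $M(\Qbar)$, not CM in the
Hilbert case, and Hodge generic in the Siegel case. Suppose that their
abelian varieties have models $A'$ and $A''$ over a number field of
degree~$d$. Then there is an isogeny from $x'$ to $x''$ of degree at most
$(2\max(d,\hF(A'),\hF(A'')))^C$.
\end{cor}
\begin{proof}
Both varieties have polarizations of bounded degree, $O$-linear in the
Hilbert case. The Rosati form is integral and positive definite. So
Theorem~\ref{MW} for $A'\times A''$ and Minkowski's theorem show that
$\Hom(A'_\Qbar,A''_\Qbar)\otimes\QQ$ is spanned by morphisms $f$ whose
lengths, and hence whose degrees, satisfy a bound of the stated form. This
settles the Siegel case.

In the Hilbert case, let $(e_i)$ be a basis of $O$, and $(e_i^*)$ the dual
basis for the trace. The map $f\mapsto\sum_ie_i\circ f\circ(\Delta e_i^*)$
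is $\Delta$ times a projector onto the $O$-linear morphisms, and it
multiplies lengths by at most~$C$. We thus get a short non-zero $O$-linear
morphism. It is an isogeny, because the $F$-linear endomorphisms of an
abelian variety of this kind without CM are just the elements of~$F$.
\end{proof}

For the rest of this section we are in the Hilbert case. We need the
following extension of Raynaud's full faithfulness theorem
\cite{Raynaud} to arbitrary ramification; it is \cite[Thm.~A]{Bondarko}.

\begin{thm}[Bondarko]\label{Bondarko}
Let $K_v$ be a finite extension of $\QQ_\ell$ with ramification index $e$,
and let $\ell^b$ be the largest power of $\ell$ that is at most
$\ell e/(\ell-1)$. If $u$ is a morphism between the generic fibres of two
finite flat commutative group schemes of $\ell$-power order over the ring
of integers of $K_v$, then $\ell^bu$ extends to the group schemes.
\end{thm}

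\begin{lem}\label{scalars}
Let $A$ be an abelian variety of dimension $g$ with multiplication by $O$,
over a number field $K$ of degree~$d$. Let $\fl$ be a maximal ideal
of~$O$. If $\Gal(\Qbar/K)$ acts on $A[\fl^t]$ by scalars in $O/\fl^t$,
then $|O/\fl^t|\leq(2d)^C$.
\end{lem}
\begin{proof}
Let $\ell$ be the prime under $\fl$, let $\cG=A[\fl^\infty]$, and let $m$
be the largest integer with $\cG[\ell^m]\subset A[\fl^t]$. We have
$|O/\fl^t|\leq(\Delta\ell^m)^g$, so it is enough to bound~$\ell^m$. After
an extension of $K$ of bounded degree, $A$ is semi-stable. Let $v$ be a
place above $\ell$, with valuation ring $O_v$ and ramification
index~$e\leq Cd$. The toric rank at $v$ is a multiple of $g$, because $O$
acts on the character group. So the reduction is either totally
multiplicative or good.

In the first case, the inertia group acts on $\cG[\ell^m]$ by an extension
of the trivial character by the cyclotomic character. If it acts by
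scalars, the cyclotomic character is trivial on it modulo~$\ell^m$. Hence
$\ell^m\leq2e$.

In the second case we regard $\cG$ as an $\ell$-divisible group
over~$O_v$. Choose a basis of its Tate module over~$O_\fl$. The matrices
$(\begin{smallmatrix}0&1\\0&0\end{smallmatrix})$ and
$(\begin{smallmatrix}0&0\\1&0\end{smallmatrix})$ commute with the Galois
action modulo~$\ell^m$. By Theorem~\ref{Bondarko}, their products with
$\ell^b$ extend to endomorphisms $u$ and $u'$ of~$\cG[\ell^m]$. These are
$O$-linear and satisfy
$$
(uu'-u'u)^2=\ell^{4b},
$$
as one checks on the generic fibre. They act on the cotangent module of
$\cG[\ell^m]$, which is $\omega/\ell^m\omega$ with $\omega$ the cotangent
module of~$\cG$.

Put $R=O_\fl\otimes_{\ZZ_\ell}O_v$. Then $\omega$ is a lattice in a free
$R[1/\ell]$-module of rank one. The normalization $\tilde R$ of $R$ is a
product of discrete valuation rings, and $\Delta\tilde R\subset R$. Let
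$w$ be $\Delta$ times a generator of~$\tilde R\omega$. Then
$\Delta^2\omega\subset Rw\subset\omega$. In $\omega/\ell^m\omega$, both
$\Delta^2u$ and $\Delta^2u'$ therefore multiply $w$ by elements of the
commutative ring~$R$. So $\Delta^4(uu'-u'u)$ kills $w$, and
$\Delta^6(uu'-u'u)$ kills all of $\omega/\ell^m\omega$. Hence so does
$\Delta^6\ell^{4b}$. We conclude that $\ell^m\leq\Delta^6(2e)^4$.
\end{proof}

Let $x$ in $M(\CC)$ be a point that is not CM. An isogeny from $x$ to $y$
makes ${\rm H}_1(A_y,\ZZ)$ into an $O$-lattice $\Lambda_y$ in
${\rm H}_1(A_x,\QQ)$, well defined up to~$F^*$. For each $\fl$, this
lattice gives a vertex $v_\fl(y)$ of the Bruhat-Tits tree of
$\PGL_2(F_\fl)$. We give the edges of this tree the length $\log|O/\fl|$.
Let $d_\fl(y,z)$ be the distance from $v_\fl(y)$ to $v_\fl(z)$, and put
$$
{\rm dist}(y,z)=\sum_\fl d_\fl(y,z).
$$
Every isogeny from $y$ to $z$ has degree at least $\exp({\rm dist}(y,z))$.
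There is one of degree at most $C\exp({\rm dist}(y,z))$, because
$\Lambda_y$ has index $\exp({\rm dist}(y,z))$ in ${\mathfrak a}\Lambda_z$
for some fractional ideal $\mathfrak a$, and the class group of $F$ is
finite.

\begin{prop}\label{box}
Let $y_1,\ldots,y_k$ be mutually isogenous points of $M(K)$ that are not
CM, with $K\supset K_0$ a number field of degree~$d$. For each $\fl$, let
$\sigma_\fl$ be a longest segment joining two of the vertices
$v_\fl(y_i)$, and let $\lambda_\fl$ be its length. Then, with a constant
$C_1$ that does not depend on~$k$:
\begin{enumerate}
\item $\sum_\fl\lambda_\fl\leq
C_1\bigl(1+\log d+\log\max(1,\hF(A_{y_j}))\bigr)$ for every~$j$;
\item each $v_\fl(y_i)$ is at distance at most $C_1(1+\log d)$
from~$\sigma_\fl$.
\end{enumerate}
\end{prop}
\begin{proof}
The $3$-torsion of the $A_{y_i}$ is rational over $K$, so all morphisms
between them are defined over $K$, by~\cite{Silverberg}. Hence
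$\Gal(\Qbar/K)$ stabilizes the lattices in the classes $v_\fl(y_i)$, and
therefore those in all the classes on the segments between them.

Put $\lambda=\sum_\fl\lambda_\fl$. There are lattices $\Lambda'$ and
$\Lambda''$, containing $\Lambda_{y_j}$ with index at most $e^\lambda$,
whose classes at every $\fl$ are the two ends of~$\sigma_\fl$. They define
quotients $A'$ and $A''$ of $A_{y_j}$ over $K$, with multiplication
by~$O$. Their Faltings heights are at most $\hF(A_{y_j})+\lambda/2$. Every
$O$-linear isogeny between them has degree at least~$e^\lambda$.
Corollary~\ref{isogeny} gives
$$
e^\lambda\leq\bigl(2\max(d,\hF(A_{y_j})+\lambda/2)\bigr)^C,
$$
and (1) follows.

Suppose that $v_\fl(y_i)$ is $t\geq1$ edges away from $\sigma_\fl$, and
let $w$ be the vertex of $\sigma_\fl$ nearest to it. Since $\sigma_\fl$ is
a longest segment, both its ends are at least $t$ edges away from~$w$. Let
$A$ be the quotient of $A_{y_i}$ over $K$ that corresponds to~$w$. The
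three paths of $t$ edges that leave $w$ give three Galois stable free
submodules of rank one of $A[\fl^t]$, pairwise distinct modulo~$\fl$. An
automorphism that stabilizes three such submodules is a scalar. So (2)
follows from Lemma~\ref{scalars}.
\end{proof}

\section{Proof of the main results.}\label{secproof}
We start with Theorem~\ref{thmH}. Suppose that $x$ is CM, or not defined
over~$\Qbar$. By Propositions~\ref{rigid} and~\ref{height}, its isogeny
class contains no $R_0$-separated configuration of length~$k_0$.
Lemma~\ref{extract} then gives the last assertion of the theorem. So let
$x$ be algebraic and not CM.

We choose our constants in the following order. We may take $C_1\geq1$. By
Proposition~\ref{height} there is a constant $C_2$ such that
$$
\log\max(1,\hF(A_{y_j}))\leq C_2(1+\mu)
$$
for all coordinates $y_j$ of an $R_0$-separated configuration of length
$k_0$ whose diameter for dist is~$\mu$. Take an integer
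$C_3\geq4C_1(1+C_2)$, and put
$$
m=8grC_3,\qquad Q=(8mC_3)^m,\qquad k=Qk_0+D,\qquad
\varepsilon=\frac{1}{32mC_1C_3}.
$$
By Proposition~\ref{degree} there is a number $c\geq1$ such that a uniform
$R_0$-separated configuration $y$ of length $k$ and diameter at most
$\lambda$ satisfies $\log[K_0(y):\QQ]\leq c+\varepsilon\lambda$. Finally,
choose $R\geq R_0$ so large that $R$-separated points are at distance at
least $32mC_1(1+c)$ from each other. None of these numbers depends on $V$
or on~$x$.

By Lemma~\ref{extract}, it suffices to show that $\Sigma_r(x)$ contains no
uniform $R$-separated configuration of length~$k$. Suppose that $y$ is
one. Let $\mu$ be the smallest diameter of a set of $k_0$ of its
coordinates. Then $\mu\geq32mC_1(1+c)$.

Let $d=[K_0(y):\QQ]$, and let $\sigma_\fl$ and $\lambda_\fl$ be as in
Proposition~\ref{box}. The diameter of $y$ is at most
$\lambda:=\sum_\fl\lambda_\fl$, so $\log d\leq c+\varepsilon\lambda$. We
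apply Proposition~\ref{box}(1), with $y_j$ in a set of $k_0$ coordinates
of diameter~$\mu$, and get
$$
\lambda\leq C_1\bigl(1+c+\varepsilon\lambda+C_2(1+\mu)\bigr).
$$
Since $C_1\varepsilon\leq1/2$ and $1\leq c\leq\mu$, this gives
$\lambda\leq C_3\mu$. By Proposition~\ref{box}(2), the distance from any
$v_\fl(y_i)$ to $\sigma_\fl$ is then at most
$$
C_1(1+c)+C_1\varepsilon C_3\mu\leq\frac{\mu}{16m}.
$$

Let us call $\fl$ {\sl long} if $\lambda_\fl>\mu/(8gr)$. There are at most
$m$ long ideals. Since $y_i$ is in $\Sigma_r(x)$, we have
$v_\fl(y_i)=v_\fl(x)$ for all but at most $gr$ ideals~$\fl$. So the sum
that defines ${\rm dist}(y_i,y_j)$ has at most $2gr$ non-zero terms, and
the ideals that are not long contribute at most $\mu/4$ to it.

For each long $\fl$, cut $\sigma_\fl$ into $8mC_3$ intervals of length at
most~$\mu/(8m)$. Assign to $y_i$ an interval that contains the point of
$\sigma_\fl$ nearest to~$v_\fl(y_i)$. This sorts the coordinates of $y$
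into at most $Q$ classes, and one class has at least $k_0$ members. For
$y_i$ and $y_j$ in this class,
$$
{\rm dist}(y_i,y_j)\leq\frac\mu4+
m\left(\frac{\mu}{8m}+2\cdot\frac{\mu}{16m}\right)=\frac\mu2.
$$
This contradicts the definition of $\mu$, and Theorem~\ref{thmH} is
proved.

\medskip
We turn to Theorem~\ref{thmS}. Let $y_1,\ldots,y_k$, with $k\geq k_0+D$,
be a uniform $R_0$-separated configuration in the isogeny class of $x$,
such that the numbers $n_i=n_x(y_i)$ are pairwise coprime. We order it so
that $n_1\leq\cdots\leq n_k$, and put
$$
\mu=\log n_{k_0},\qquad\lambda=\sum_i\log n_i,\qquad K=K_0(y).
$$
There is an isogeny of degree $n_in_j$ from $y_i$ to~$y_j$.
Proposition~\ref{height}, applied to the first $k_0$ coordinates, and
Proposition~\ref{degree} give
$$
\log\max(1,\hF(A_{y_1}))\leq C(1+\mu),\qquad
\log[K:\QQ]\leq\log c(k,\varepsilon)+\varepsilon\lambda.
$$

Let $\Lambda={\rm H}_1(A_x,\ZZ)$, let $\Lambda_i\supset\Lambda$ be the
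lattice of $y_i$, of index $n_i$, and let $\Lambda'$ be the sum of
the~$\Lambda_i$. Since the $n_i$ are coprime, each of $\Lambda$ and
$\Lambda'$ agrees at every prime with one of the~$\Lambda_i$. So both
lattices are self-dual up to a rational factor. As in the proof of
Proposition~\ref{box}, both are stable under $\Gal(\Qbar/K)$. They thus
define principally polarized abelian varieties over $K$, of Faltings
height at most $\hF(A_{y_1})+\lambda/2$. The isogeny given by
$\Lambda\subset\Lambda'$ has degree~$e^\lambda$. It generates the group of
all morphisms, because $\End(A_x)=\ZZ$ and $\Lambda'$ contains
$p^{-1}\Lambda$ for no prime~$p$. Corollary~\ref{isogeny} now gives
$$
\lambda\leq C_4\bigl(1+\log c(k,\varepsilon)+\varepsilon\lambda+\mu\bigr),
$$
with $C_4$ independent of $k$ and~$\varepsilon$.

Take $\varepsilon=1/(2C_4)$ and an integer $k>k_0+D+4C_4$. If
$\mu\geq\max(1,1+\log c(k,\varepsilon))$, we obtain $\lambda\leq4C_4\mu$.
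This is impossible, as $\lambda\geq(k-k_0)\mu$. Hence $n_{k_0}$ is less
than a number $R$ that is independent of $V$ and~$x$. Now let a set as in
the theorem be given. At most $(2R)^C$ of its points have $n_x(y)<R$. The
remaining points contain no uniform $R_0$-separated configuration of
length $k$, so Lemma~\ref{extract} bounds their number. This proves
Theorem~\ref{thmS}.

\begin{rem}\label{remlast}
In the proof of Theorem~\ref{thmH}, the number $r$ served only to control
the ideals that are not long. Without it, the $y_i$ could be vertices of a
box with very many short sides, all at about the same distance from each
other. The pigeonhole principle then gives nothing. In that situation an
abelian variety over a field of small degree has rational isogenies at
very many primes, and we do not know how to exclude it. This is why
Conjecture~\ref{conj} is not proved here for the whole Hecke orbit of an
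algebraic point without complex multiplication.
\end{rem}

\begin{thebibliography}{99}
\bibitem{Andre} Y.~Andr\'e. {\sl $G$-functions and geometry.} Vieweg,
1989.
\bibitem{Bondarko} M.V.~Bondarko. {\sl The generic fibre of finite group
schemes; a ``finite wild'' criterion for good reduction of abelian
varieties.} Izv. Math. 70 (2006).
\bibitem{DawOrr} C.~Daw and M.~Orr. {\sl Quantitative reduction theory and
unlikely intersections.} Int. Math. Res. Not. (2022).
\bibitem{DawRen} C.~Daw and J.~Ren. {\sl Applications of the hyperbolic
Ax-Schanuel conjecture.} Compos. Math. 154 (2018).
\bibitem{Edixhoven} B.~Edixhoven. {\sl On the Andr\'e-Oort conjecture for
Hilbert modular surfaces.} In: Moduli of abelian varieties, Progr. Math.
195, Birkh\"auser, 2001.
\bibitem{EY} B.~Edixhoven and A.~Yafaev. {\sl Subvarieties of Shimura
varieties.} Ann. of Math. 157 (2003).
\bibitem{Faltings} G.~Faltings. {\sl Endlichkeitss\"atze f\"ur abelsche
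Variet\"aten \"uber Zahlk\"orpern.} Invent. Math. 73 (1983).
\bibitem{FS} J.~Freitag and T.~Scanlon. {\sl Strong minimality and the
$j$-function.} J. Eur. Math. Soc. 20 (2018).
\bibitem{Gao} Z.~Gao. {\sl Mixed Ax-Schanuel for the universal abelian
varieties and some applications.} Compos. Math. 156 (2020).
\bibitem{GGK} Z.~Gao, T.~Ge and L.~K\"uhne. {\sl The uniform Mordell-Lang
conjecture.} arXiv:2105.15085.
\bibitem{HP1} P.~Habegger and J.~Pila. {\sl Some unlikely intersections
beyond Andr\'e-Oort.} Compos. Math. 148 (2012).
\bibitem{HP2} P.~Habegger and J.~Pila. {\sl O-minimality and certain
atypical intersections.} Ann. Sci. \'Ec. Norm. Sup\'er. 49 (2016).
\bibitem{KUY} B.~Klingler, E.~Ullmo and A.~Yafaev. {\sl The hyperbolic
Ax-Lindemann-Weierstrass conjecture.} Publ. Math. IH\'ES 123 (2016).
\bibitem{KPS} T.~Krick, L.M.~Pardo and M.~Sombra. {\sl Sharp estimates for
the arithmetic Nullstellensatz.} Duke Math. J. 109 (2001).
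\bibitem{MW} D.~Masser and G.~W\"ustholz. {\sl Endomorphism estimates for
abelian varieties.} Math. Z. 215 (1994).
\bibitem{MPT} N.~Mok, J.~Pila and J.~Tsimerman. {\sl Ax-Schanuel for
Shimura varieties.} Ann. of Math. 189 (2019).
\bibitem{Moonen} B.~Moonen. {\sl Linearity properties of Shimura
varieties,~I.} J. Algebraic Geom. 7 (1998).
\bibitem{OpenAI} OpenAI. {\sl Elliptic squares and Zilber-Pink for curves
in ${\mathcal A}_2$.} Preprint, September 2026.
\bibitem{Orr1} M.~Orr. {\sl Families of abelian varieties with many
isogenous fibres.} J. reine angew. Math. 705 (2015).
\bibitem{Orr2} M.~Orr. {\sl Height bounds and the Siegel property.}
Algebra Number Theory 12 (2018).
\bibitem{Papas} G.~Papas. {\sl The Zilber-Pink conjecture for curves in
$Y(1)^3$.} arXiv:2611.39180.
\bibitem{Pazuki} F.~Pazuki. {\sl Theta height and Faltings height.} Bull.
Soc. Math. France 140 (2012).
\bibitem{PST} J.~Pila, A.N.~Shankar and J.~Tsimerman, with an appendix by
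H.~Esnault and M.~Groechenig. {\sl Canonical heights on Shimura varieties
and the Andr\'e-Oort conjecture.} arXiv:2109.08788.
\bibitem{Pink} R.~Pink. {\sl A combination of the conjectures of
Mordell-Lang and Andr\'e-Oort.} In: Geometric methods in algebra and
number theory, Progr. Math. 235, Birkh\"auser, 2005.
\bibitem{Rapoport} M.~Rapoport. {\sl Compactifications de l'espace de
modules de Hilbert-Blumenthal.} Compos. Math. 36 (1978).
\bibitem{Raynaud} M.~Raynaud. {\sl Sch\'emas en groupes de type
$(p,\ldots,p)$.} Bull. Soc. Math. France 102 (1974).
\bibitem{RY} R.~Richard and A.~Yafaev. {\sl Generalised
Andr\'e-Pink-Zannier conjecture for Shimura varieties of abelian type.}
Publ. Math. IH\'ES (2025).
\bibitem{Scanlon} T.~Scanlon. {\sl Automatic uniformity.} Int. Math. Res.
Not. (2004).
\bibitem{Silverberg} A.~Silverberg. {\sl Fields of definition for
homomorphisms of abelian varieties.} J. Pure Appl. Algebra 77 (1992).
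\bibitem{Tsimerman} J.~Tsimerman. {\sl The Andr\'e-Oort conjecture for
${\mathcal A}_g$.} Ann. of Math. 187 (2018).
\end{thebibliography}

\end{document}
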